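\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Sch}{\mathcal{S}(\mathbf{R}^n)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\em #1:}}{\hfill$\Box$\medskip}

\title{Quadratic $\PT$--symmetric operators and similarity to self-adjoint operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: By a theorem of Caliceti, Graffi, Hitrik and Sj\"ostrand, an elliptic quadratic $\PT$--symmetric operator with real spectrum is similar to a self-adjoint one if and only if its fundamental matrix is diagonalizable. We deduce this from a commutator identity and a single Gaussian eigenfunction, with no FBI transform, no normal form, and no formula for the spectrum.

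\tableofcontents

\section{Introduction and statement of result}

An operator on $L^2(\R^n)$ is called $\PT$--symmetric when it commutes with the map $u(x)\mapsto\overline{u(\kappa x)}$, where $\kappa$ is a linear involution of $\R^n$. Many such operators have real spectrum without being self-adjoint~\cite{BB}, and one would like to know when a similarity to a self-adjoint operator accounts for this. For elliptic quadratic operators the question was answered by Caliceti, Graffi, Hitrik and Sj\"ostrand~\cite{CGHS}. This note gives a short proof of their theorem. We begin with the notion of similarity that they use.

\medskip
\noindent
Consider closed densely defined operators $\mathcal A_1$, $\mathcal A_2$ on separable complex Hilbert spaces. Suppose that both have \emph{discrete spectrum}, meaning that the spectrum has no finite accumulation point and consists of eigenvalues of finite algebraic multiplicity. The two operators are \emph{similar} if there are linear subspaces $\mathcal S_j\subset\mathcal D(\mathcal A_j)$, with $\mathcal S_j$ invariant under $\mathcal A_j$ and containing all its generalized eigenvectors, and a linear bijection $S:\mathcal S_1\to\mathcal S_2$ such that
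\begin{equation}\label{sim}
S\mathcal A_1u=\mathcal A_2Su,\quad u\in\mathcal S_1.
\end{equation}
Neither $S$ nor $S^{-1}$ is required to be bounded.

\medskip
\noindent
Now let
\[
q(x,\xi)=Vx\cdot x+2Bx\cdot\xi+C\xi\cdot\xi,\quad (x,\xi)\in\R^{2n},
\]
where $V$, $B$, $C$ are complex $n\times n$ matrices, $V$ and $C$ are symmetric, and the dot is bilinear. We assume that $\Re q$ is positive definite. The Weyl quantization of $q$ is
\begin{equation}\label{Q}
Q=\mathrm{Op}^w(q)=Vx\cdot x+Bx\cdot D+D\cdot Bx+CD\cdot D,\quad D=-i\partial_x,
\end{equation}
with the domain $\{u\in L^2(\R^n);\,Qu\in L^2(\R^n)\}$. This closed operator has discrete spectrum. The fact is standard, and it is presupposed when one speaks of similarity, but we include a proof in Appendix~A. We write $E_\lambda=\bigcup_N\Ker(Q-\lambda)^N$ for the generalized eigenspaces.

\medskip
\noindent
Let $q(X,Y)$ be the symmetric bilinear form on $\C^{2n}$ with $q(X,X)=q(X)$, and let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x$. The \emph{fundamental matrix} $F$ of $q$ is determined by
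\begin{equation}\label{F}
q(X,Y)=\sigma(X,FY),\qquad\text{that is,}\qquad
F=\begin{pmatrix}B&C\\-V&-B^t\end{pmatrix}.
\end{equation}
The result to be proved is the following.

\begin{theo}\label{main}
Let $q$ be a complex quadratic form on $\R^{2n}$ with $\Re q$ positive definite, and suppose that $Q=\mathrm{Op}^w(q)$ has real spectrum. Then $Q$ is similar to a self-adjoint operator if and only if $F$ is diagonalizable. In that case $\mathcal S_1$ and $\mathcal S_2$ can be chosen dense.
\end{theo}

\noindent
This contains Theorem~1.2 of~\cite{CGHS}, where $Q$ is also assumed to be $\PT$--symmetric. The symmetry will play no role here.

\bigskip
\noindent
{\bf Remarks}.
\begin{enumerate}
\item The proof in~\cite{CGHS} rests on the normal form of~\cite{HSV}. A metaplectic operator, an FBI--Bargmann transform and the exact Egorov theorem carry $Q$ to a first order operator on a weighted space of entire functions. One then needs the strict convexity of the weight, the density of polynomials in that space, and the formula for the spectrum from~\cite{Sj74}. Malkov~\cite{Ma} has recently extended the theorem to partially elliptic operators by the same method, building on~\cite{Vi}. None of these tools is used below. Instead we observe that, when $F$ is diagonalizable, the span of the Schwartz eigenfunctions is stable under multiplication by polynomials, so that one Gaussian eigenfunction makes it dense. When $F$ is not diagonalizable, the same Gaussian turns a Jordan chain of $F$ into a Jordan chain of $Q$.

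\item The closest earlier work in method is Section~3 of Sj\"ostrand's paper~\cite{Sj74}; see also~\cite{AV}. There the spectrum is computed and the generalized eigenfunctions are shown to be polynomials times a Gaussian. That Gaussian, the plane $\Lambda$ defining it, and the density of its polynomial multiples all come from~\cite{Sj74}. We reprove these three facts, and we need neither the computation of the spectrum nor the description of the other eigenfunctions. The positivity of $\Lambda$, obtained in~\cite{Sj74} by a deformation, is proved here by the classical Lyapunov argument behind the inertia theorem~\cite{OS}. The monotonicity that it uses is the infinitesimal form of the positivity of the complex Hamilton flow in~\cite{Ho95}.

\item Producing eigenfunctions by commutators with linear operators is the familiar ladder method. See~\cite{Fe} for non-Hermitian quadratic Hamiltonians and~\cite{LFN} for Fokker--Planck operators. For Ornstein--Uhlenbeck operators, the link between Jordan blocks of the operator and of its drift matrix is found in~\cite{MPP}. The contribution of this note is the short route from these classical ingredients to Theorem~\ref{main}.
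\end{enumerate}

\noindent
Section~2 contains the commutator identity and the construction of the Gaussian, and Section~3 the proof of Theorem~\ref{main}. In Section~4 we write down the Jordan chain in an example. Appendix~A concerns the discreteness of the spectrum, and Appendix~B shows that the same proof gives the partially elliptic theorem of~\cite{Ma}.

\section{Commutators and a Gaussian eigenfunction}

Put $G=2iF$. For $X=(y,\eta)\in\C^{2n}$, let
\[
L_X=\eta\cdot x-y\cdot D.
\]
From (\ref{Q}) we get $[Q,x_j]=-2i(Bx+CD)_j$ and $[Q,D_j]=2i(Vx+B^tD)_j$. In view of (\ref{F}), this says that
\begin{equation}\label{comm}
[Q,L_X]=L_{GX}\quad\text{on }\Sch.
\end{equation}
Since $q(X,Y)$ is symmetric, we also have
\begin{equation}\label{skew}
\sigma(GX,Y)+\sigma(X,GY)=0,
\end{equation}
so the flow $e^{tG}$ preserves $\sigma$. Let $\Lambda$ and $\Lambda'$ be the sums of the generalized eigenspaces of $G$ for the eigenvalues with negative and with positive real part, respectively.

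\begin{prop}\label{gauss}
The matrix $G$ has no eigenvalue on the imaginary axis, and $\Lambda=\{(y,Ay);\,y\in\C^n\}$ for a symmetric matrix $A$ with $\Im A>0$. The Schwartz function
\[
g(x)=e^{iAx\cdot x/2}
\]
satisfies $Qg=\lambda_0g$ for some $\lambda_0\in\C$.
\end{prop}

\begin{proof}
For $X=(y,\eta)$, set $h(X)=\frac{1}{2i}\sigma(X,\overline X)=\Im(\eta\cdot\overline y)$. Along a solution of $\dot X=GX$ we have
\begin{equation}\label{lyap}
\frac{d}{dt}h(X)=\Im\sigma(GX,\overline X)=-2\Re q(X,\overline X)=-2\Re q(\Re X)-2\Re q(\Im X).
\end{equation}
Thus $h$ decreases strictly along every nonzero trajectory. It would be constant along a trajectory $e^{i\tau t}X$ with $\tau$ real, so $G$ has no eigenvalue $i\tau$, and $\C^{2n}=\Lambda\oplus\Lambda'$.

Trajectories in $\Lambda$ tend to $0$ as $t\to+\infty$, and those in $\Lambda'$ do so as $t\to-\infty$. Hence $h>0$ on $\Lambda\setminus\{0\}$ and $h<0$ on $\Lambda'\setminus\{0\}$. Since $h(0,\eta)=0$, the projection $(y,\eta)\mapsto y$ is injective on both spaces. Their dimensions add up to $2n$, so it is bijective on both, and $\Lambda$ is the graph of a matrix $A$.

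For $X,Y\in\Lambda$ we have $\sigma(X,Y)=\sigma(e^{tG}X,e^{tG}Y)\to0$ as $t\to+\infty$. So $\sigma$ vanishes on $\Lambda$, which means that $A$ is symmetric. For real $y\neq0$ we get $(\Im A)y\cdot y=h(y,Ay)>0$.

Finally, $F\Lambda\subset\Lambda$, so $q(X)=\sigma(X,FX)=0$ for $X\in\Lambda$. As $Dg=(Ax)g$, formula (\ref{Q}) gives
\[
Qg=\big(q(x,Ax)+\lambda_0\big)g=\lambda_0g,\qquad\lambda_0=-i\tr(B+CA).
\]
\end{proof}

\noindent
We recall why the space $\C[x]g$ of polynomial multiples of $g$ is dense in $L^2(\R^n)$. If $f$ is orthogonal to it, then the Fourier transform of $\overline fg$ is an entire function all of whose derivatives vanish at the origin. Hence $\overline fg=0$, and $f=0$.

\section{Similarity transformation and proof of Theorem \ref{main}}

The reality of the spectrum is not needed for the main step.

\begin{prop}\label{equiv}
The following statements are equivalent.
\begin{itemize}
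\item[\rm(a)] $F$ is diagonalizable.
\item[\rm(b)] The eigenfunctions of $Q$ span a dense subspace of $L^2(\R^n)$.
\item[\rm(c)] $E_\lambda=\Ker(Q-\lambda)$ for every eigenvalue $\lambda$ of $Q$.
\end{itemize}
\end{prop}

\begin{proof}
If $u\in\Sch$ and $Qu=\lambda u$, then (\ref{comm}) gives
\begin{equation}\label{ladder}
(Q-\lambda-\mu)L_Xu=L_{(G-\mu)X}\,u,\quad X\in\C^{2n},\ \mu\in\C.
\end{equation}

\smallskip
\noindent
(a) $\Rightarrow$ (b). Let $\mathcal E$ be the span of the eigenfunctions of $Q$ that lie in $\Sch$. By (\ref{ladder}), $L_X\mathcal E\subset\mathcal E$ when $X$ is an eigenvector of $G$, and hence by linearity for all $X$. In particular $x_j\mathcal E\subset\mathcal E$ for each $j$. Since $g\in\mathcal E$, the space $\mathcal E$ contains the dense subspace $\C[x]g$.

\smallskip
\noindent
(b) $\Rightarrow$ (c). Let $\Pi=(2\pi i)^{-1}\oint(z-Q)^{-1}\,dz$, the integral being taken over a small circle around $\lambda$. This bounded operator is the identity on $E_\lambda$, and it annihilates the eigenfunctions belonging to other eigenvalues. By (b), it maps a dense subspace, and therefore all of $L^2(\R^n)$, into the closed subspace $\Ker(Q-\lambda)$. Thus $E_\lambda=\Pi E_\lambda\subset\Ker(Q-\lambda)$.

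\smallskip
\noindent
(c) $\Rightarrow$ (a). Suppose that $G$ is not diagonalizable. By (\ref{skew}), $G$ is similar to $-G^t$, so its Jordan blocks at $\mu$ and at $-\mu$ have the same sizes. As no eigenvalue is on the imaginary axis, we can find $\mu$ with $\Re\mu>0$ and vectors $X=(y,\eta)\neq0$ and $Y$ such that $(G-\mu)Y=X$ and $(G-\mu)X=0$. Taking $u=g$ in (\ref{ladder}), we obtain
\[
(Q-\lambda_0-\mu)L_Yg=L_Xg,\qquad(Q-\lambda_0-\mu)L_Xg=0.
\]
Here $L_Xg=\big((\eta-Ay)\cdot x\big)g\neq0$, because $X\notin\Lambda$. So (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ realizes a similarity between $Q$ and a self-adjoint operator $\mathcal A$, and let $u\in E_\lambda$. For some $N$ we have $(\mathcal A-\lambda)^NSu=S(Q-\lambda)^Nu=0$. Self-adjointness then gives $0=(\mathcal A-\lambda)Su=S(Q-\lambda)u$, so $(Q-\lambda)u=0$. Thus (c) holds, and $F$ is diagonalizable.

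Conversely, let $F$ be diagonalizable, so that (b) and (c) hold. Choose a basis in each $E_\lambda$, and arrange all these vectors in a sequence $u_1,u_2,\ldots$, with $Qu_k=\nu_ku_k$. They are linearly independent, and their span $\mathcal S_1$ is dense. The $\nu_k$ are real, and $|\nu_k|\to\infty$ since the spectrum is discrete. Multiplication by $(\nu_k)$ on $\ell^2$, with its maximal domain, is therefore a self-adjoint operator with discrete spectrum. Its generalized eigenvectors lie in the span $\mathcal S_2$ of the standard basis vectors $e_k$. The bijection $S:\mathcal S_1\to\mathcal S_2$ given by $Su_k=e_k$ satisfies (\ref{sim}).
\end{proof}

\noindent
{\bf Remark 3.2}. The explicit self-adjoint model of~\cite{CGHS} can also be recovered. With $F$ diagonalizable, take a basis $X_j=(y^{(j)},\eta^{(j)})$ of $\Lambda'$ with $GX_j=\mu_jX_j$, $1\leq j\leq n$, and put
\[
u_\alpha=L_{X_1}^{\alpha_1}\cdots L_{X_n}^{\alpha_n}g,\qquad\text{so that}\qquad Qu_\alpha=(\lambda_0+\alpha\cdot\mu)u_\alpha.
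\]
The linear forms $\ell_j=(\eta^{(j)}-Ay^{(j)})\cdot x$ are independent, since $\Lambda\cap\Lambda'=\{0\}$, and $u_\alpha/g$ equals $\ell^\alpha$ plus terms of lower degree. So the $u_\alpha$ form a basis of $\C[x]g$. Applying $\Pi$ to this dense subspace shows that $E_\lambda$ is spanned by the finitely many $u_\alpha$ with $\lambda_0+\alpha\cdot\mu=\lambda$. Moreover, $2\lambda_0=-\tr(G|_\Lambda)=\sum\mu_j$. If the spectrum is real, then the $\mu_j$ are positive, and $u_\alpha\mapsto z^\alpha$ is a similarity between $Q$ and the harmonic oscillator $\sum\mu_j(z_j\partial_{z_j}+\frac12)$ on the standard Bargmann space.

\section{Example: two oscillators with an imaginary coupling}

The operator
\[
Q=-\Delta+\omega_1^2x_1^2+\omega_2^2x_2^2+2i\gamma x_1x_2,\quad\omega_j>0,\ \omega_1\neq\omega_2,\ \gamma\in\R,
\]
was studied in~\cite{CIN} and in Section~4 of~\cite{CGHS}. Its spectrum is real for $2|\gamma|\leq|\omega_1^2-\omega_2^2|$, but the similarity is lost at the endpoints. The argument of Section~3 makes the obstruction visible.

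\medskip
\noindent
Let $2\gamma=\omega_1^2-\omega_2^2$; the other endpoint is obtained by changing the sign of $x_2$. With $\omega=((\omega_1^2+\omega_2^2)/2)^{1/2}$ and $z=x_1+ix_2$, we have
\[
Q=-4\partial_z\partial_{\overline z}+\omega^2|z|^2+\gamma z^2,\qquad
g=\exp\Big(-\frac{\omega}{2}|z|^2-\frac{\gamma}{4\omega}z^2\Big),
\]
and $g$ is a Schwartz function because $|\gamma|<\omega^2$. Differentiation gives
\[
Qg=2\omega g,\qquad(Q-4\omega)(\overline zg)=\frac{2\gamma}{\omega}\,zg,\qquad(Q-4\omega)(zg)=0.
\]
Thus $Q$ has a Jordan chain at its first excited level, and it is not similar to a self-adjoint operator. By Proposition~\ref{equiv}, its eigenfunctions are also incomplete, as was found in~\cite{CIN}.

\appendix

\section{Discreteness of the spectrum}

We show that $Q$ has a compact inverse when $\Re q$ is positive definite, using only Section~2 and textbook functional analysis. Write $Q=\sum q_{jk}Z_jZ_k$, where $(q_{jk})$ is the symmetric matrix of $q$ and $(Z_1,\ldots,Z_{2n})=(x,D)$. The space
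\[
\mathcal B=\{u\in L^2(\R^n);\,Z_ju\in L^2(\R^n),\ 1\leq j\leq 2n\}
\]
is a Hilbert space with norm $(\sum\|Z_ju\|^2)^{1/2}$, and it embeds compactly in $L^2(\R^n)$. The form $\sum q_{jk}(Z_ku,Z_jv)_{L^2}$ is bounded and coercive on $\mathcal B$. The Lax--Milgram lemma therefore provides a compact right inverse of $Q$ on $L^2(\R^n)$, and it remains to see that $Q$ is injective.

\medskip
\noindent
The formal adjoint $\widetilde Q=\mathrm{Op}^w(\overline q)$ satisfies the same hypothesis as $Q$. Let $\widetilde g$ be its Gaussian eigenfunction. For each $m$, the functions $L_{X_1}\cdots L_{X_k}\widetilde g$ with $k\leq m$ and $X_j\in\C^{2n}$ span a finite-dimensional space, which is invariant under $\widetilde Q$ by (\ref{comm}). On this space $\widetilde Q$ is injective by coercivity, and hence surjective. So $\widetilde Q\,\Sch$ contains the dense subspace $\C[x]\widetilde g$. A solution $u\in L^2(\R^n)$ of $Qu=0$ is orthogonal to $\widetilde Q\,\Sch$, and therefore vanishes.

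\section{Partially elliptic operators}

Let us now assume only that $\Re q\geq0$ and that no nonzero real trajectory of the Hamilton vector field $H_{\Im q}=2\Im F$ is contained in the zero set of $\Re q$. This is equivalent to the averaging condition of~\cite{Ma}, and to the vanishing of the singular space of~\cite{HP}. Under this assumption $Q$ has discrete spectrum, by Theorem~1.2.2 of~\cite{HP}.

\medskip
\noindent
Apart from the discreteness of the spectrum, Sections~2 and~3 used the definiteness of $\Re q$ only to see that $h$ decreases strictly along each nonzero solution of $\dot X=GX$. This remains true. Indeed, $h(X(t))$ is real analytic, and nonincreasing by (\ref{lyap}), so it is either strictly decreasing or constant. If it is constant, then $\Re q$ vanishes at $\Re X(t)$ and at $\Im X(t)$ for all $t$. The gradient of a semidefinite form vanishes at its zeros, so $(\Re F)X(t)=0$ and $\dot X=-2(\Im F)X$. Then $\Re X(-t)$ and $\Im X(-t)$ are trajectories of $H_{\Im q}$ in the zero set of $\Re q$, and $X=0$.

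\medskip
\noindent
Theorem~\ref{main} therefore holds under the weaker assumption, with the same proof.

\end{document}
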